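# The flux of parking on Galton–Watson trees through the phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien and Hénard located the phase transition for parking on a critical Galton–Watson tree with $n$ vertices. At criticality, they showed that the number of cars that fail to park tends to infinity and is $o(n)$. We determine its order and its limit law. For arbitrary offspring and arrival laws with finite third moments, it is of order $n^{1/3}$ and has an explicit universal Airy-type limit, throughout a window of width $n^{-1/3}$. The limit is chi-squared just below the window and Gaussian just above it. Tails of index $\alpha\in(2,3)$ give the exponent $1/\alpha$ and other limit laws. Under second moments alone, we show that the critical flux is $o(\sqrt n)$, compute the supercritical constant, and prove a central limit theorem in the whole supercritical phase.

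## 1. Introduction

### The model

Let $(K,L)$ be a pair of nonnegative integer random variables. In the marked Galton–Watson tree $T$, each vertex receives an independent copy of this pair: it has $K$ children, and $L$ cars arrive on it. Each car drives towards the root and parks at the first free vertex. The *flux* $\varphi$ is the number of cars that leave through the root. A vertex is *empty* if no car visits it. Let $T_n$ be $T$ conditioned to have $n$ vertices.

Write $(z)_j$ for falling factorials, and put
$$\Sigma^2=\mathbb E(K)_2,\quad M=\mathbb E(L)_2,\quad m=\mathbb EL,\quad \bar m=\mathbb E[KL],$$
$$\Theta=(1-\bar m)^2-\Sigma^2M,\qquad \rho=(1-\bar m)/\Sigma^2,\qquad c=m-\mathbb P(\text{the root of }T\text{ is occupied}).$$
All laws in this paper satisfy the following hypothesis.

**(H)** $\mathbb EK=1$, the support of $K$ has greatest common divisor $1$, $\Sigma^2,M\in(0,\infty)$, and $\mathbb P(K+L\ge3)>0$.

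The conditions $M>0$ and $\mathbb P(K+L\ge3)>0$ only exclude cases where $\varphi\le1$ always. A law is *subcritical*, *critical* or *supercritical* according as $\bar m+\Sigma\sqrt M$ is less than, equal to, or greater than $1$. For $\bar m\le1$, this means $\Theta>0$, $\Theta=0$ or $\Theta<0$.

### Previous results

The transition was found in particular models by Lackner and Panholzer [11], Goldschmidt and Przykucki [8], and Jones [10]; see also [12]. For independent $K$ and $L$, Curien and Hénard [7] proved the following.

- In the subcritical case, $\varphi(T_n)$ converges in law.
- In the critical case, $\varphi(T_n)\to\infty$ in probability and $\varphi(T_n)=o_{\mathbb P}(n)$.
- In the supercritical case, $\varphi(T_n)/n\to c>0$ in probability. They do not compute $c$.

They also announced, for plane trees, a critical flux of order $n^{1/3}$ and other scaling limits for heavy tails. They asked for the extent of the critical window.

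Contat extended their theorem to dependent $(K,L)$, with large deviation bounds under exponential moments [3]. She also proved the law of large numbers for prescribed degree sequences [4], leaving the critical behaviour for future work.

The sharpest critical result is due to Contat and Curien [5] and concerns uniform Cayley trees with uniform arrivals. With $n/2+\lambda n^{2/3}/2$ cars, $n^{-1/3}\varphi$ converges to a process $\mathscr D(\lambda)$ built from the frozen multiplicative coalescent. Haas and Viau [9] obtained the fluid limit of the associated random graph. Chen [2] and Contat and Curien [6] proved universality results for a different ensemble, namely trees conditioned to be fully parked.

To my knowledge, neither the order of the critical flux nor its limit law was known for general $(K,L)$.

### New results

Let $\mathcal N$ be a standard Gaussian variable, and set
$$\kappa=\tfrac16\,\mathbb E\big[\rho^3(K)_3+3\rho^2(K)_2L+3\rho K(L)_2+(L)_3\big].$$

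**Theorem 1.** *Let $(K_n,L_n)$ converge in law to a critical pair $(K,L)$, with $\mathbb E(K_n+L_n)^3\to\mathbb E(K+L)^3<\infty$. Let $T_n,\Theta_n,c_n$ refer to the $n$-th law.*

*(a) If $n^{1/3}\Theta_n\to+\infty$, then $\Theta_n\varphi(T_n)/(\kappa\Sigma^2)\Rightarrow\mathcal N^2$.*

*(b) Let $A_n=(3\kappa n/4)^{1/3}$. If $A_n\Theta_n/(6\kappa\Sigma^2)\to\tau\in\mathbb R$, then $\varphi(T_n)/A_n$ converges to the law with density*
$$\mathcal A_\tau(\xi)=\sqrt{3/\xi}\;e^{2\tau^3/3-2\tau\xi}\big[\tau\,\mathrm{Ai}(\xi+\tau^2)-\mathrm{Ai}'(\xi+\tau^2)\big],\qquad\xi>0.$$
*In particular, for every fixed critical law with third moments, the limit density is $-\sqrt{3/\xi}\,\mathrm{Ai}'(\xi)$.*

*(c) If $n^{1/3}\Theta_n\to-\infty$, then*
$$c_n\sim\frac{\Theta_n^2}{16\kappa\Sigma^4}\qquad\text{and}\qquad\frac{\varphi(T_n)-c_nn}{\sqrt{n|\Theta_n|/(2\Sigma^2)}}\Rightarrow\mathcal N .$$

For example, take independent Poisson variables with means $1$ and $\frac12+\frac\lambda2n^{-1/3}$. Then $\kappa=1/6$, $A_n=n^{1/3}/2$ and $\tau=-\lambda/2$. The flux is monotone in the number of cars, and this number fluctuates by $o(n^{2/3})$. So $2\mathscr D(\lambda)$ has density $\mathcal A_{-\lambda/2}$.

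The next two theorems need no third moment. Let $\Phi(u,y)=\mathbb E[u^Ky^L]$, and define $\mathcal R$ and $r$ by
$$\Phi(1-a,1-b)=1-a-mb+\tfrac12(\Sigma^2a^2+2\bar mab+Mb^2)-\mathcal R(a,b),\qquad r(b)=\mathcal R(\rho b,b).$$
When $\rho>0$, the function $r$ increases continuously from $r(0)=0$; see Section 2.

**Theorem 2.** *Fix a critical law, and for large $n$ define $\ell_n$ by $n\,r(1/\ell_n)=1$.*

*(a) We have $\varphi(T_n)=O_{\mathbb P}(\ell_n)$ and $\ell_n=o(\sqrt n)$.*

*(b) If $r$ is regularly varying at $0$ with index $\alpha\in(2,3]$, then $\varphi(T_n)/\ell_n\Rightarrow X_\alpha$. The limit is almost surely positive, and its law is characterised by*
$$\mathbb E\,e^{-sG^{1/\alpha}X_\alpha}=\Lambda_\alpha(s):=\left(\frac{(\alpha-1)(s-1)^2}{s^\alpha-\alpha s+\alpha-1}\right)^{1/2},\qquad s>0,\ s\neq1,$$
*where $G$ is an independent Gamma variable with shape $1/2$ and rate $\alpha-1$.*

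*(c) If $\mathbb P(\rho K+L>z)$ is regularly varying with index $-\alpha$, where $2<\alpha<3$, then $r(b)\sim\Gamma(1-\alpha)\,\mathbb P(\rho K+L>1/b)$. So (b) applies, with $\ell_n=n^{1/\alpha+o(1)}$.*

Part (c) shows that neither the moment exponent $3$ in Theorem 1 nor the exponent $1/2$ in part (a) can be lowered.

**Theorem 3.** *Let $p(x)=\mathbb E[x^{|T|};\text{ the root is empty}]$. For $0<x\le1$,*
$$p(x)=\sup_{0\le y<1}\ \min_{0\le u\le1}\frac{x\Phi(u,y)-uy}{1-y}.\tag{1}$$
*This determines $c=p(1)-1+m$. For every fixed supercritical law, $p'(1)<\infty$ and $(\varphi(T_n)-cn)/\sqrt n\Rightarrow\sqrt v\,\mathcal N$, where*
$$v=c+c^2-2c\big(\rho+m+p'(1)\big)-\frac{\Theta+c^2}{\Sigma^2}\ \ge0.\tag{2}$$
*If $K$ and $L$ are independent and $L$ is not constant, then $v>0$.*

These results concern convergence in law of the flux. We do not treat its moments, the cluster sizes, or convergence as a process.

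**Method.** We add a size variable to the generating function equation of [8]. We evaluate it at a zero of its kernel, an idea standard for catalytic equations [1]. Convexity then gives (1) and the asymptotics for trees of random size, without analytic continuation. A coupling of $T_k$ with $T_{k+o(k)}$ transfers these asymptotics to a fixed size. The random walk along a spine is taken from [7, 8].

## 2. Generating functions

Throughout, we consider a sequence of laws converging in distribution, with second moments, to a law satisfying (H). In Theorems 2 and 3 the sequence is constant. We omit the index $n$, and $C$ denotes constants independent of large $n$.

The derivatives of $\Phi$ of order at most two converge uniformly on the closed unit bidisc. In Theorem 1, so do those of order three. The laws of $T$ converge on the countable set of finite marked trees, so they are tight.

### Tree sizes

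Let $S_j$ be a sum of $j$ independent copies of $K$. By the Otter–Dwass formula, $i$ independent copies of $T$ have total size $j$ with probability $\frac ij\mathbb P(S_j=j-i)$. Put $q_j=j\,\mathbb P(|T|=j)$. The local central limit theorem gives
$$\sup_i\mathbb P(S_j=i)\le Cj^{-1/2},\qquad q_j\sim(2\pi\Sigma^2j)^{-1/2}\quad(n,j\to\infty).\tag{3}$$
Its Fourier proof is uniform here, since the variables $K^2$ are uniformly integrable and $|\mathbb Ee^{i\theta K}|\le e^{-\theta^2/C}$ on $[-\pi,\pi]$.

For $t>0$, define a law $\mathbf P_t$ on marked trees by
$$\mathbf E_tf=\frac{\sum_jq_je^{-tj/n}\,\mathbb Ef(T_j)}{\sum_jq_je^{-tj/n}}.$$
By (3), the denominator is asymptotic to $\sqrt{n/(2\Sigma^2t)}$.

### The Taylor remainder

Let $a,b\in[0,1]$. Given $(K,L)$, let $Q$ be the sum of independent $\mathrm{Bin}(K,a)$ and $\mathrm{Bin}(L,b)$ variables. Then
$$\mathcal R(a,b)=\mathbb E\Big[1-Q+\binom Q2-\mathbf 1_{Q=0}\Big]=\mathbb E\Big[\binom{Q-1}2;\,Q\ge1\Big].\tag{4}$$
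So $\mathcal R$ is nondecreasing in each variable, and positive for $a,b>0$. The second derivative of $\lambda\mapsto\mathcal R(\lambda a,\lambda b)$ is nondecreasing, concave, and zero at $0$. Hence
$$\lambda^2\mathcal R(a,b)\le\mathcal R(\lambda a,\lambda b)\le\lambda^3\mathcal R(a,b)\qquad(\lambda\ge1,\ \lambda a,\lambda b\le1).\tag{5}$$

By Taylor's formula, $\mathcal R(a,b)=o(|a|^2+|b|^2)$ as $(1-a,1-b)\to(1,1)$ in the bidisc. In Theorem 1, we also have $\mathcal R(a,b)=O(|a|^3+|b|^3)$ and $r(b)\sim\kappa b^3$.

Set $\vartheta=\Theta/(2\Sigma^2)$ and
$$\Psi(a,b):=\Phi(1-a,1-b)-(1-a)(1-b)-(1-m)b=\tfrac12\Sigma^2(a-\rho b)^2-\vartheta b^2-\mathcal R(a,b).\tag{6}$$

### The variational formula

Let $F(x,y)=\mathbb E[x^{|T|}y^{\varphi(T)}]$, $V=x\Phi(F,y)$ and $J=x\Phi_u(F,y)$. The function $V$ is the joint generating function of $|T|$ and of the number of cars visiting the root. One of those cars parks, unless there are none. Therefore
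$$V=x\Phi(F,y)=yF+(1-y)p(x)\qquad(|x|,|y|\le1).\tag{7}$$
By tightness, $F$ and $V$ tend to $1$ when $x,y\to1$. For $0<x<1$ and $0\le y\le1$, differentiating in $x$ gives
$$(y-J)\,xF_x=V-(1-y)\,xp'(x).\tag{8}$$

**Proof of (1).** Fix $x<1$. The function $y\mapsto J(x,y)-y$ is convex, nonnegative at $0$, and negative at $1$. It therefore has a unique zero $Y\in[0,1)$, and it is positive on $[0,Y)$.

By (7), the convex function $\chi(u)=x\Phi(u,y)-uy$ satisfies
$$\chi(F)=(1-y)p(x),\qquad\chi'(F)=J-y.$$
Thus $\min_{[0,1]}\chi\le(1-y)p(x)$, with equality when $y=Y$. This proves (1) for $x<1$. Letting $x\uparrow1$ and exchanging suprema proves it for $x=1$. ∎

From now on $y=1-b$. Put
$$B=1-Y,\qquad\delta=p(x)-(1-m),\qquad R_x(b)=(1-m)b-\min_{[0,1]}\chi,\qquad\Delta=R_x(b)+\delta b.$$
Then $R_1(b)=-\min_{a\in[0,1]}\Psi(a,b)$ and $\Delta=\chi(F)-\min\chi$. The proof above, and (8) at $y=Y$, give for $x<1$
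$$-\delta=\min_{0<b\le1}\frac{R_x(b)}b=\frac{R_x(B)}B,\qquad xp'(x)=\frac{V(x,Y)}B.\tag{9}$$

### Asymptotics near a critical law

**Lemma 4.** *Suppose the limit law is critical. Let $x=x_n\to1$ and $b=b_n\to0$, with $x,b\in(0,1)$.*

*(i) $R_x(b)=\vartheta b^2+(1+o(1))\,(r(b)+1-x)$.*

*(ii) $B\to0$.*

*(iii) Let $x=e^{-t/n}$ with $t>0$ fixed, and let $nb\to\infty$. Then $(J-y)^2=(2\Sigma^2+o(1))\Delta$. If also $b/B$ stays away from $1$, then*
$$\mathbf E_t[y^\varphi]\sim\Big|1-\frac bB\Big|\sqrt{\frac t{n\Delta}}.\tag{10}$$

*Proof.* (i) The function $\Psi$ is convex in $a$, we have $\Psi_a=\Sigma^2(a-\rho b)+o(a+b)$, and $\rho$ has a positive limit. So the minimiser $a_*$ of $\Psi(\cdot,b)$ satisfies $a_*\sim\rho b$. By (6) and (5),
$$r(b)\le R_1(b)-\vartheta b^2\le\mathcal R(a_*,b)\le(1+o(1))\,r(b).$$
Moreover, $R_x(b)-R_1(b)$ lies between $(1-x)\Phi(1-a_*,y)$ and $1-x$. This proves (i).

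(ii) We first show that $R_1>0$ on $(0,1]$ for the limit law. If $\rho b\le1$, then $R_1(b)\ge-\Psi(\rho b,b)=r(b)>0$. If $\rho b>1$, use
$$R_1(b)/b\ge-\Psi(1,b)/b=1-m-\Phi(0,1-b)/b.$$
The right side is nondecreasing in $b$ and positive at $b=1/\rho$.

Now $R_x$ converges uniformly to this continuous limit function. Taking $b=\sqrt{1-x}$ in (9) and (i) gives $\limsup R_x(B)/B\le0$. Hence $B\to0$.

(iii) The minimiser $u_*$ of $\chi$ tends to $1$, because $1$ is the unique minimiser of the limit of $\Phi(u,1)-u$. Also $\chi'(1)=(1-\bar m+o(1))b>0$, so $\chi'(u_*)=0$. Between $u_*$ and $F$, the function $\chi'$ has constant sign and $\chi''=\Sigma^2+o(1)$. Therefore
$$(J-y)^2=2\int_{u_*}^F\chi'\chi''=(2\Sigma^2+o(1))\Delta.$$
By (9), the right side of (8) is $V(x,y)-V(x,Y)b/B\sim1-b/B$. Finally, $\mathbf E_t[y^\varphi]=F_x(x,y)/F_x(x,1)$ and $F_x(x,1)\sim\sqrt{n/(2\Sigma^2t)}$. This gives (10). ∎

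**Lemma 5.** *Suppose the limit law is critical, $\beta=\beta_n\to0$ and $n\beta\to\infty$. Assume that $n\vartheta\beta^2\to\theta$, and that $nr(\beta s)\to\theta's^\alpha$ for all $s>0$. Here $\alpha\in(2,3]$, and at least one of $\theta,\theta'$ is positive.*

*Put $U(s)=\theta s^2+\theta's^\alpha$. For $t>0$, let $B_*$ be the unique minimiser of $(U(s)+t)/s$, so that $t=B_*U'(B_*)-U(B_*)$. Then, for $x=e^{-t/n}$,*
$$B/\beta\to B_*,\qquad n\beta\delta\to-U'(B_*),$$
*and for $s>0$ with $s\ne B_*$,*
$$\mathbf E_t[e^{-s\beta\varphi}]\to\Lambda(t,s):=\Big|1-\frac s{B_*}\Big|\sqrt{\frac t{U(s)-U(B_*)-U'(B_*)(s-B_*)}}.\tag{11}$$

*Proof.* By Lemma 4(i) and monotonicity of $r$, we have $nR_x(\beta s_n)\to U(s)+t$ whenever $s_n\to s\in[0,\infty)$. If instead $s_n\to\infty$ with $\beta s_n\to0$, then (5) gives
$$\liminf nR_x(\beta s_n)/s_n^2\ge\sup_{s>0}U(s)/s^2>0.$$
So $nR_x(\beta s_n)/s_n\to\infty$ in this case, and also when $s_n\to0$.

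Since $B\to0$, (9) forces every limit point of $B/\beta$ to minimise the strictly convex function $(U(s)+t)/s$. The minimum is $U'(B_*)$, which gives the first two limits. Then (11) follows from (10). ∎

## 3. From random size to fixed size

A *segment* is a marked vertex, one of whose child positions is distinguished and left as a hole, with marked trees attached at the other positions. Its *size* is its number of vertices. Its *load* $Z$ is the number of cars arriving at its root plus the fluxes of the attached trees. Its *weight* is the product of the probabilities of its marks.

The weights sum to $\mathbb EK=1$, and $J(x,y)$ is the joint generating function of size and load. The total weight of segments of size $g\ge2$ is
$$\gamma_g=\sum_kk\,\mathbb P(K=k)\,\frac{k-1}{g-1}\,\mathbb P(S_{g-1}=g-k)\le Cg^{-3/2}.$$

A *context* $\pi$ is a finite sequence of segments, each placed in the hole of the previous one. Sizes add and weights multiply, giving $|\pi|$ and $\mathrm{wt}(\pi)$. Filling the last hole with a tree $\mathfrak t$ gives a tree $\pi\circ\mathfrak t$. A tree with a distinguished vertex has a unique such decomposition in which $\mathfrak t$ is rooted at that vertex.

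Let $\omega_i$ be the total weight of contexts of size $i$. Filling the hole with a leaf shows that $\omega_i\le q_{i+1}/\mathbb P(K=0)\le C(i+1)^{-1/2}$. Splitting the sum at $i/2$, we obtain
$$\sum_{l<g\le i}g^{-3/2}\omega_{i-g}\le C\,\big((l+1)\,i\big)^{-1/2}\qquad(0\le l<i).\tag{12}$$

Suppose $\pi$ has loads $Z_1,\dots,Z_H$, listed from the root, and put $D_i=\sum_{l\le i}(Z_l-1)$. Let $e(\pi,\mathfrak t)$ be the number of segment roots that are empty in $\pi\circ\mathfrak t$. Induction on $H$ gives
$$\varphi(\pi\circ\mathfrak t)=\max\Big(\max_{0\le i\le H}D_i,\ D_H+\varphi(\mathfrak t)\Big)=\varphi(\mathfrak t)+D_H+e(\pi,\mathfrak t).\tag{13}$$

**Lemma 6 (coupling).** *Let $k\asymp n$ and $0\le d=o(n)$, and fix $t\geq1$ with $n/t\le k/3$. We can couple $T_k$, carrying a uniform vertex $o$, with $T_{k+d}$, so that on an event $\mathcal G$ of probability $1-o(1)$,*
$$T_k=\Pi\circ T',\qquad T_{k+d}=\Pi\circ T'',\qquad o\in T'.$$
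*Moreover, for large $n$ and every function $0\le f\le1$,*
$$\mathbb E[f(T')+f(T'');\,\mathcal G]\le C\,(\mathbf E_tf)^{1/3},\tag{14}$$
*where $C$ does not depend on $f$ or $t$.*

*Proof.* Let $N=\lfloor n/t\rfloor$. Consider the ancestors of $o$, including $o$, whose subtree has at most $N$ vertices. By (12), the probability that there is none is
$$q_k^{-1}\sum_{N<j\le k}(q_j/j)\,\omega_{k-j}=O(N^{-1/2}).$$
Otherwise, cut at the one closest to the root, and write $T_k=\Pi\circ T'$.

Call $\pi$ *admissible* if $j:=k-|\pi|$ lies in $[1,N]$ and its last segment has size greater than $N-j$. Only admissible contexts occur, and for these
$$\mathbb P(\Pi=\pi)=\mathrm{wt}(\pi)\,q_j/q_k.\tag{15}$$
Given $\Pi=\pi$, the tree $T'$ has the law of $T_j$. By (12),
$$\mathbb P(|T'|=j)=\frac{q_j}{q_k}\sum_{N-j<g\le k-j}\gamma_g\,\omega_{k-j-g}\le Cq_j(N+1-j)^{-1/2}.\tag{16}$$
In particular, $\mathbb P(|T'|\le\varepsilon N)\le C\sqrt\varepsilon$.

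Cut $T_{k+d}$ in the same way, with threshold $N+d$. A context admissible for $(k,N)$ is also admissible for $(k+d,N+d)$. Its probability (15) is multiplied by $q_{j+d}q_k/(q_jq_{k+d})$, which tends to $1$ uniformly for $j\ge\varepsilon N$. So the laws of the two contexts are at total variation distance $o(1)$. This gives the coupling.

Finally, (16) and Hölder's inequality give
$$\mathbb E[f(T');\mathcal G]\le C\Big(\sum_{j\le N}\frac{q_j}{(N+1-j)^{3/4}}\Big)^{2/3}\Big(\sum_{j\le N}q_j\mathbb Ef(T_j)\Big)^{1/3}\le C\Big(N^{-1/2}\sum_{j\le N}q_j\mathbb Ef(T_j)\Big)^{1/3}.$$
This is at most $C(\mathbf E_tf)^{1/3}$. The same bound holds for $T''$, since $N+d\sim n/t$. ∎

Call a sequence of functions $f_n$ on marked trees *regular* if $|f_n|\le1$ and
$$\mathbb Ef_n(T_k)-\mathbb Ef_n(T_{k+d})\to0\qquad\text{whenever }k\asymp n\text{ and }0\le d=o(n).$$

**Lemma 7.** *Suppose $(f_n)$ is regular and $\mathbf E_tf_n\to\Lambda(t)$ for all but finitely many $t>0$. Then $\mathbb Ef_n(T_n)\to h(1)$, where $h$ is the unique bounded continuous function on $(0,\infty)$ such that, for those $t$,*
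$$\int_0^\infty\sqrt{\frac t{\pi z}}\,e^{-tz}h(z)\,dz=\Lambda(t).\tag{17}$$

*Proof.* The functions $h_n(z)=\mathbb Ef_n(T_{\lceil zn\rceil})$ are bounded and asymptotically equicontinuous on compact subsets of $(0,\infty)$. By Arzelà–Ascoli, every subsequence has a further subsequence converging locally uniformly to a continuous function $h$. By (3) and dominated convergence, $h$ satisfies (17). Uniqueness of Laplace transforms finishes the proof. ∎

**Lemma 8.** *If $\beta_n\varphi$ is tight under $\mathbf P_1$, then $\beta_n\varphi(T_k)$ is tight for every sequence $k\asymp n$.*

*Proof.* Let $\lambda_n\to\infty$ be arbitrary, and put $f=\mathbf 1\{\beta_n\varphi>\lambda_n\}$. Then $\mathbf E_1f\to0$. Hence $\mathbf E_tf\to0$ for each $t\ge1$, and $\sum_{k\le j\le2k}\mathbb Ef(T_j)=o(n)$. We can therefore choose $0\le d=o(n)$ with $\mathbb Ef(T_{k+d})\to0$.

On $\mathcal G$, (13) gives $\varphi(T_k)\le\varphi(T_{k+d})+\varphi(T')$. By (14), $\mathbb P(\beta_n\varphi(T_k)>2\lambda_n)\to0$. ∎

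## 4. The critical window and the critical point

Suppose Lemma 5 applies and $\Lambda(t,s)\to1$ as $t\to\infty$. Then $f_n=e^{-s\beta\varphi}$ is regular. Indeed, on $\mathcal G$, (13) gives
$$|f_n(T_k)-f_n(T_{k+d})|\le(1-f_n(T'))+(1-f_n(T'')).$$
By (14), the difference of the expectations has upper limit at most $C(1-\Lambda(t,s))^{1/3}$ in absolute value, and we let $t\to\infty$.

### Proof of Theorem 1(b)

Lemma 5 applies with $\beta=1/A_n$ and $U(s)=4\tau s^2+\frac43s^3$. Put $w=2B_*+3\tau$. Then
$$t=\tfrac43B_*^2w,\qquad U(s)-U(B_*)-U'(B_*)(s-B_*)=\tfrac43(s-B_*)^2(s+w).$$
Hence $w>0$ and
$$\Lambda(t,s)=(1+s/w)^{-1/2}=\int_0^\infty e^{-s\xi}\sqrt{\frac w{\pi\xi}}\,e^{-w\xi}\,d\xi.$$
Since $w\to\infty$ as $t\to\infty$, regularity holds. It remains to solve (17).

Let $\Omega(\zeta)=\frac13(\zeta+2\tau)(\zeta-\tau)^2=\frac13\zeta^3-\tau^2\zeta+\frac23\tau^3$. The number $\zeta_0=w-2\tau=2B_*+\tau$ satisfies
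$$\Omega(\zeta_0)=t,\qquad\zeta_0>|\tau|,\qquad\zeta_0-\tau=\sqrt{3t/w}.$$
Let $\mathcal C$ consist of the two rays from $|\tau|$ in the directions $e^{\pm i\pi/3}$, oriented upwards. For $z,\xi>0$, set
$$I(z,\xi)=\frac1{2\pi i}\int_{\mathcal C}(\zeta+\tau)\,e^{z\Omega(\zeta)-\xi(\zeta+2\tau)}\,d\zeta.$$
Rescaling $\zeta$ by $z^{-1/3}$ and using $\mathrm{Ai}(X)=\frac1{2\pi i}\int_{\mathcal C}e^{\zeta^3/3-X\zeta}d\zeta$ gives
$$g_z(\xi):=\sqrt{3z/\xi}\;I(z,\xi)=z^{-1/3}\mathcal A_{z^{1/3}\tau}(z^{-1/3}\xi).$$
This function is nonnegative. Indeed, for $X\ge0$ we have $\mathrm{Ai}(X)>0>\mathrm{Ai}'(X)$ and $\mathrm{Ai}'(X)^2-X\mathrm{Ai}(X)^2=\int_X^\infty\mathrm{Ai}^2>0$.

We have $\operatorname{Re}\Omega\le0$ on $\mathcal C$, because $\Omega(|\tau|+\zeta)=\Omega(|\tau|)+|\tau|\zeta^2+\zeta^3/3$ and $\Omega(|\tau|)\le0$. The only root of $\Omega=t$ to the right of $\mathcal C$ is $\zeta_0$: the function $\Omega$ increases on $[|\tau|,\infty)$, and any nonreal roots have real part $-\zeta_0/2$. By Fubini's theorem, closing the contour to the right,
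$$\int_0^\infty e^{-tz}I(z,\xi)\,dz=\frac1{2\pi i}\int_{\mathcal C}\frac{(\zeta+\tau)e^{-\xi(\zeta+2\tau)}}{t-\Omega(\zeta)}\,d\zeta=\frac{e^{-w\xi}}{\zeta_0-\tau}.$$
Equivalently,
$$\int_0^\infty\sqrt{\frac t{\pi z}}\,e^{-tz}g_z(\xi)\,dz=\sqrt{\frac w{\pi\xi}}\,e^{-w\xi}.$$

So $z\mapsto\int_0^\infty e^{-s\xi}g_z(\xi)\,d\xi$ solves (17). It is continuous, by the decay of $\mathrm{Ai}$ and $\mathrm{Ai}'$. Uniqueness of Laplace transforms with $s=0$ shows that $g_z$ is a probability density. For $s>0$, Lemma 7 gives
$$\mathbb Ee^{-s\varphi(T_n)/A_n}\to\int_0^\infty e^{-s\xi}\mathcal A_\tau(\xi)\,d\xi.\qquad∎$$

### Proof of Theorem 2

Here $\vartheta=0$. Put $\beta=1/\ell_n$. Since $r(b)=o(b^2)$, we have $\ell_n=o(\sqrt n)$, and in particular $n\beta\to\infty$.

(a) Take $x=e^{-1/n}$. By (9) and Lemma 4,
$$\frac{1+o(1)}{nB}\le-\delta\le\frac{R_x(\beta)}\beta=\frac{2+o(1)}{n\beta}.$$
So eventually $\delta<0$ and $B\ge\beta/3$. For $y=e^{-s\beta}$ with $0<s<1/3$, (5) gives $n\Delta\le1+s^2+o(1)$. By (10),
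$$\liminf\mathbf E_1[e^{-s\beta\varphi}]\ge(1-3s)(1+s^2)^{-1/2}.$$
Letting $s\to0$ shows that $\beta\varphi$ is tight under $\mathbf P_1$. Now apply Lemma 8.

(b) Lemma 5 applies with $U(s)=s^\alpha$. It gives $t=(\alpha-1)B_*^\alpha$ and $\Lambda(t,s)=\Lambda_\alpha(s/B_*)$, which tends to $1$ as $t\to\infty$. By Lemma 7, $\mathbb Ee^{-s\beta\varphi(T_n)}\to h(1,s)$, where $h(\cdot,s)$ solves (17). Together with (a), this gives convergence in law to some $X_\alpha$.

Since $\Lambda(t/z,s)=\Lambda(t,z^{1/\alpha}s)$, uniqueness in (17) gives $h(z,s)=h(1,z^{1/\alpha}s)$. The stated identity is then (17) with $t=\alpha-1$. As $\Lambda_\alpha(\infty)=0$, we have $X_\alpha>0$ almost surely. The identity determines the law of $X_\alpha$, because the characteristic function of $\log G$ has no zeros.

(c) Put $W=\rho K+L$, and use (4) with $a=\rho b$. The variable $\binom{Q-1}2\mathbf 1_{Q\ge1}$ is at most both $\binom Q2$ and $\binom Q3$. So its conditional mean given $(K,L)$ is at most $\min((bW)^2,(bW)^3)$. Uniformly for bounded $bW$, this mean equals $\psi(bW)+o(1)$, where $\psi(z)=1-z+z^2/2-e^{-z}$.

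By Karamata's theorem, the contribution of $\{bW\notin[\varepsilon,1/\varepsilon]\}$ to $r(b)/\mathbb P(W>1/b)$ vanishes as $b\to0$ and then $\varepsilon\to0$. Regular variation now gives
$$\frac{r(b)}{\mathbb P(W>1/b)}\to\int_0^\infty\psi(z)\,\alpha z^{-\alpha-1}dz=\int_0^\infty(e^{-z}-1+z)z^{-\alpha}dz=\Gamma(1-\alpha).\qquad∎$$

## 5. Below the window: proof of Theorem 1(a)

Now $\vartheta\to0$ and $n\vartheta^3\to\infty$. Lemma 5 applies with $\beta=(n\vartheta)^{-1/2}=o(\vartheta)$ and $U(s)=s^2$. For $x=e^{-t/n}$, it gives $B\sim\sqrt t\,\beta$ and $\delta=O(\vartheta\beta)$. Hence, by Lemma 4(i),
$$\Delta\sim\vartheta b^2+\kappa b^3\qquad\text{whenever }\beta\ll b\to0.\tag{18}$$
Take $y=e^{-s\vartheta/\kappa}$. Then (10) gives $\mathbf E_t[y^\varphi]\to(1+s)^{-1/2}$ for every $t$. This is the Laplace transform of $\mathcal N^2/2$. By Lemma 7, it remains to prove that $y^\varphi$ is regular. Note that, by Lemma 8, $\vartheta\varphi(T_j)$ is tight for every sequence $j\asymp n$.

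Choose integers $H$ with $\vartheta^{-3/2}\ll H\ll\sqrt n$. Let $\Pi^\circ$ consist of $H$ independent segments. Since $\sum_g\gamma_g\min(g,n)\le C\sqrt n$, we have $|\Pi^\circ|=o_{\mathbb P}(n)$.

For $i\in\{1,2\}$, apply Lemma 4(iii) with $x=e^{-i/n}$ and $y=e^{-i/(H\sqrt\Theta)}$. Here $\beta\ll b\ll\vartheta$. Since $b>B$, we have $J>y$, and (18) gives $J-y\sim\sqrt\Theta\,b\sim i/H$. Therefore
$$\mathbb E\exp\Big(-\frac{i|\Pi^\circ|}n-\frac{iD_H}{H\sqrt\Theta}\Big)=(J/y)^H\to e^i\qquad(i=1,2).$$
The exponential with $i=1$ thus has mean tending to $e$ and variance tending to $0$. So $D_H/(H\sqrt\Theta)\to-1$, and hence $\vartheta D_H\to-\infty$, in probability.

Let $k\asymp n$. The first $H$ segments on the path to a uniform vertex of $T_k$ form a given context $\pi$ with probability $\mathrm{wt}(\pi)\,q_{k-|\pi|}/q_k$. By (3), this context exists with probability $1-o(1)$, and its law is within $o(1)$ of that of $\Pi^\circ$ in total variation.

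Given the context, the remaining tree has the law of $T_{k-|\pi|}$, so its flux is $O_{\mathbb P}(1/\vartheta)$. By (13), $\varphi(T_k)=\max_{0\le i\le H}D_i$ with probability $1-o(1)$. The law of this maximum for $\Pi^\circ$ does not depend on $k$. This proves regularity. ∎

## 6. Above the window: proofs of Theorems 1(c) and 3

Put $\sigma_n=\sqrt n$ in Theorem 3, and $\sigma_n=\sqrt{n|\vartheta|}$ in Theorem 1(c). In both cases $n^{1/3}\ll\sigma_n\le\sqrt n$ for large $n$. Write $p(x)=\sum_jp_jx^j$, $\dot p=p'(1)$, and $\varepsilon_n=1/n+c/\sigma_n$.

### Step 1: estimates on $p$

We show that $c>0$, and that
$$\dot p=o(\sigma_n),\qquad c\dot p=O(\sigma_n^2/n),\qquad p(x)-p(1)=(1+o(1))\,\dot p\,(x-1).\tag{19}$$
The last estimate is for complex $x$ with $|x|\le1$ and $|1-x|=O(\varepsilon_n)$.

*A fixed supercritical law.* The quadratic part of $\Psi$ is $\frac12\Sigma^2a^2-(1-\bar m)ab+\frac12Mb^2$. It is positive on $[0,\infty)^2\setminus\{0\}$. Also $\Psi(a,0)>0$ for $0<a\le1$. So $R_1(b)<0$ for small $b>0$, and $c>0$ by (1).

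Next, $R_x(B)\ge-\Psi(0,B)\ge-MB^2/2$. By (9), $B\ge2\delta/M$, and so $\dot p\le M/(2c)<\infty$. This gives (19).

*The setting of Theorem 1(c).* Let $0<1-x=o(|\vartheta|^3)$. By Lemma 4(i), $R_x(b)/b\sim-\vartheta^2/(4\kappa)$ at $b=|\vartheta|/(2\kappa)$. On the other hand,
$$R_x(B)/B\ge-|\vartheta|B+(\kappa+o(1))B^2.$$
So (9) forces
$$B\sim\frac{|\vartheta|}{2\kappa},\qquad\delta\sim\frac{\vartheta^2}{4\kappa},\qquad p'(x)\sim\frac{2\kappa}{|\vartheta|}.$$
Since $x_n$ may approach $1$ arbitrarily fast,
$$c\sim\frac{\vartheta^2}{4\kappa}=\frac{\Theta^2}{16\kappa\Sigma^4},\qquad\dot p\sim\frac{2\kappa}{|\vartheta|}.$$
This gives the first two parts of (19). It also gives $v\sim|\vartheta|$, for $v$ defined by (2).

Finally, $\varepsilon_n=o(|\vartheta|^3)$, so $p'(1-\varepsilon_n)\sim\dot p$. Thus $j\varepsilon_n\to0$ in probability under the law $(jp_j/\dot p)_j$. Hence $p'(x)\sim\dot p$ uniformly for $|x|\le1$ with $|1-x|=O(\varepsilon_n)$. Integrating gives the last part of (19).

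Put $v_*=\lim nv/\sigma_n^2$. This equals $v$ in Theorem 3 and $1$ in Theorem 1(c).

### Step 2: the limit under $\mathbf P_t$

Let $\tilde\varphi(\mathfrak t)=\varphi(\mathfrak t)-c|\mathfrak t|$ and $f_n=e^{is\tilde\varphi/\sigma_n}$, with $s\in\mathbb R$. Set
$$\eta=-is/\sigma_n,\qquad x=e^{-t/n+c\eta},\qquad y=1-b=e^{-\eta},$$
$$a=1-F(x,y)=1-\mathbb E[e^{-t|T|/n}f_n(T)].$$
Then $a\to0$. All estimates below are locally uniform in $(t,s)$. Equation (7) reads
$$\Psi(a,b)=(x^{-1}-1)V+\big(c+p(x)-p(1)\big)b.$$
By (7), (19) and $\sigma_n^{-3}=o(1/n)$,
$$\begin{aligned}x^{-1}-1&=t/n-c\eta+\tfrac12c^2\eta^2+o(1/n),\\V&=1-a-(m-c)\eta+O(|a|\sigma_n^{-1}+\sigma_n^{-2}),\\\big(c+p(x)-p(1)\big)b&=c\eta-\tfrac12c\eta^2+c\dot p\,\eta^2+o(1/n).\end{aligned}$$
Consequently,
$$\Psi(a,b)=\frac tn+c\eta a+\Big(c(m+\dot p)-\frac{c+c^2}2\Big)\eta^2+o(1/n)+O(|a|\sigma_n^{-2}).$$

Compare this with (6). Since $\mathcal R=o(|a|^2+|b|^2)$, we first get $a=O(1/\sigma_n)$. Then $\mathcal R(a,b)=o(1/n)$ in both settings. Completing the square, with $\rho'=\rho+c/\Sigma^2$, gives
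$$n\Sigma^2(a-\rho'\eta)^2=2t-nv\eta^2+o(1)\to2t+v_*s^2.$$
At $s=0$ we have $a>0$. By continuity in $s$,
$$\Sigma\sqrt n\,(a-\rho'\eta)\to\sqrt{2t+v_*s^2}\qquad\text{wherever }2t+v_*s^2>0.$$

The second $t$-derivative of the left side is bounded by $Cn^{-3/2}\sum_jjq_je^{-tj/n}$, which is locally bounded by (3). So the first $t$-derivatives converge too, and
$$\mathbf E_tf_n=\frac{\partial_ta(t,s)}{\partial_ta(t,0)}\to\Big(1+\frac{v_*s^2}{2t}\Big)^{-1/2}.\tag{20}$$
Since $|f_n|\le1$, this forces $v_*\ge0$. Thus (20) holds for all $t>0$ and $s\in\mathbb R$.

The corresponding solution of (17) is $h(z)=e^{-zv_*s^2/2}$. By Lemma 7, both central limit theorems follow once $(f_n)$ is shown to be regular.

### Step 3: regularity

Let $\mathcal E_k$ be the number of empty ancestors of a uniform vertex of $T_k$, that vertex included. Cutting at such an ancestor gives $\mathbb E\mathcal E_k=q_k^{-1}\sum_jjp_j\omega_{k-j}$. So, for $k\asymp n$,
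$$\sum_{k/2\le l\le k}\mathbb E\mathcal E_l\le Cn\dot p=o(n\sigma_n).$$
There is therefore $k'\le k$ with $k-k'=o(n)$ and $\mathbb E\mathcal E_{k'}=o(\sigma_n)$. We can compare both $T_k$ and $T_{k+d}$ with $T_{k'}$, so we may assume $\mathbb E\mathcal E_k=o(\sigma_n)$.

Use the coupling of Lemma 6. On $\mathcal G$, we have $e(\Pi,T')\le\mathcal E_k$. By (13), and since $c|T'|\le c|T''|$,
$$e(\Pi,T'')\le e(\Pi,T')+\big(\varphi(T')-\varphi(T'')\big)_+\le\mathcal E_k+|\tilde\varphi(T')|+|\tilde\varphi(T'')|.$$
Using (13) again,
$$|\tilde\varphi(T_k)-\tilde\varphi(T_{k+d})|\le\mathcal E_k+2|\tilde\varphi(T')|+2|\tilde\varphi(T'')|.$$
By (20), under $\mathbf P_t$ the variable $\tilde\varphi/\sigma_n$ converges in law to a centred variable with variance $v_*/(2t)$. Apply (14) to $\min(1,|\tilde\varphi|/\sigma_n)$, then let $n\to\infty$ and afterwards $t\to\infty$. This proves regularity, and completes the proof of Theorem 1(c).

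### Step 4: positivity of $v$

In Theorem 3, suppose that $K$ and $L$ are independent and $L$ is not constant. If $\mathbb P(L=0)=0$, then $p\equiv0$ and $c=m-1$, so (2) gives $v=\operatorname{Var}L>0$.

Otherwise, suppose $v=0$, so that $\varphi(T_n)=cn+o_{\mathbb P}(\sqrt n)$. Independently at each vertex, delete all arriving cars with probability $n^{-1/2}$. The new arrival law has $\chi^2$-divergence $O(1/n)$ from the old one. The likelihood ratio of the whole configuration therefore has bounded second moment. So the new flux is also $cn+o_{\mathbb P}(\sqrt n)$.

Now fix an order for the cars. A car that parks still parks if other cars are deleted. So the flux decreases by at least the number of deleted cars that used to exit. Given the original configuration, this number has mean $\varphi(T_n)/\sqrt n\sim c\sqrt n$. Its variance is at most $n^{-1/2}$ times the sum of the squared arrival numbers, which is $O_{\mathbb P}(\sqrt n)$. The flux thus decreases by at least $(c-o_{\mathbb P}(1))\sqrt n$, a contradiction. ∎
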